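\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\f}{\mathfrak f}
\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\DD}{\mathbf D}
\newcommand{\bHom}{\mathbf{Hom}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{\rm\bfseries{Remark}}[section]

\begin{document}

\title[Polynomial models and Morse complexes]{Polynomial models of filtered $A_\infty$-algebras and Morse complexes}
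\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

To a relatively spin Lagrangian submanifold $L$ of a closed symplectic manifold $(M,\omega)$, Fukaya, Oh, Ohta and Ono \cite{FOOO} associate a filtered $A_\infty$-algebra with operations $\m_k=\sum_\beta T^{E(\beta)}e^{\mu(\beta)/2}\m_{k,\beta}$. The main theorem of their paper \cite{can} transfers it to the Morse complex of a function adapted to a triangulation of $L$. This complex has finite rank, but the transfer gives no bound on the number $k$ of inputs for a given $\beta$. We show that the same Morse complex carries a model in which $k$ is at most linear in the energy $E(\beta)$, as soon as $\dim L\ge2$. We also show that on cohomology there may be no bound at all.

Let us recall what is known. Morse models with strict units were constructed for rational Lagrangian submanifolds by Charest and Woodward \cite{CW}. Rabah \cite{Ra} constructs a filtered $A_\infty$-structure over $\Z$ for any Morse--Smale pair. These results do not bound $k$. If $H^1(L;\R)=0$, a linear bound on a unital canonical model follows by counting degrees. The difficulty comes from inputs of degree one, any number of which can be inserted without changing the degree of the output.

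Fukaya \cite[Theorem 1.2]{Fu} controls the \emph{symmetrized} sums over such inputs by the divisor axiom. He obtains convergence of the Maurer--Cartan series in commuting variables $y_i=e^{x_i}$, slightly beyond the unit torus. The sum over $k$ is then an infinite sum of real numbers. Groman and Solomon \cite[\S1.7]{GS} explained this convergence, for a simplified superpotential, by their reverse isoperimetric inequality. We control the operations themselves, that is, their generating series in \emph{noncommuting} variables. Such series are the input of the noncommutative mirror construction of Cho, Hong and Lau \cite{CHL}.

Throughout, $L$ is closed and connected and the ground field is $\R$. The filtered $A_\infty$-algebra of $L$ is taken in the de Rham form that Fukaya, Oh, Ohta and Ono gave it in \cite{K,II}; we make no claim about rational coefficients. Given a homogeneous basis $\{p\}$ of a Morse complex, let $\xi_p$ be dual noncommuting variables and put $\tau=\sum p\otimes\xi_p$. The \emph{generating series of class $\beta$} are the components of $\sum_k\m_{k,\beta}(\tau,\dots,\tau)$. They record all structure constants of class $\beta$.

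Let $c_i(f)$ be the number of critical points of index $i$ of $f$. We say that $f$ \emph{has a spare pair} if there is a Morse function $g$ on $L$ such that $c_i(f)-c_i(g)$ is $1$ for $i=1,2$ and $0$ otherwise. When $\dim L\ge2$, any Morse function acquires a spare pair after one birth, and the functions used in \cite{can} already have one (Remark \ref{tri}).

\smallskip\noindent
{\bf Theorem \ref{main}}
{\it Let $L$ be a relatively spin Lagrangian submanifold of a closed symplectic manifold, and $f$ any Morse function on $L$. There are a constant $C$ and a strictly unital gapped filtered $A_\infty$-structure on $CM^*(f)\otimes\Lambda_{0,nov}$, deforming the Morse differential and homotopy equivalent to the filtered $A_\infty$-algebra of $L$, with the following properties.

{\rm(1)} In a suitable basis, the generating series of class $\beta$ are noncommutative polynomials of degree at most $C(1+E(\beta))$ in the variables $\xi_p$ and the inverses $(1+\xi_p)^{-1}$, $\deg p=1$.

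{\rm(2)} If $f$ has a spare pair, no inverses are needed:
\[
\m_{k,\beta}=0\qquad\text{for all }k>C(1+E(\beta)).
\]}

Thus in case (2) only finitely many structure constants survive modulo each $T^E$. The Maurer--Cartan series converges $T$-adically for matrix-valued cochains of any size, on a polydisc of radius greater than one (Corollary \ref{conv}). One would like to have (2) for every Morse function, but this is false.

\smallskip\noindent
{\bf Theorem \ref{counter}}
{\it There is a spin Lagrangian submanifold $L$ of a closed symplectic manifold, with a perfect Morse function $f$, such that every gapped filtered $A_\infty$-structure on $CM^*(f)\otimes\Lambda_{0,nov}=H^*(L;\Lambda_{0,nov})$ homotopy equivalent to that of $L$ has $\m_{k,0}\ne0$ for infinitely many $k$.}

\smallskip
The idea of the proof is as follows. By the reverse isoperimetric inequality, $\m_{k,\beta}$ is supported on polygons in $L$ of perimeter $O(E(\beta))$, uniformly in $k$ (section 4). If a connection is strictly triangular near each point, it can be inserted only $O(1+E(\beta))$ times along such a polygon. In section 3 we represent the universal local system of $L$ by a connection of this kind. In section 5 we deform it, together with the differential of its coefficient algebra.

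Several ideas are borrowed. The coefficient algebra is built like the Adams--Hilton model of the loop space \cite{AH}. Solving for a connection and a differential together is Chen's method of power series connections \cite{Ch}. Locally triangular superconnections are familiar from Volodin $K$-theory and higher torsion, see \cite{Ig}. The principle that holomorphic discs deform the chains on loop spaces goes back to Fukaya \cite{Fu06} and Abouzaid, and was realized for $L\subset\mathbb C^n$ by Irie \cite{Ir} and Li \cite{Li}. Our argument needs no chains on loop spaces.

\section{Filtered $A_\infty$-algebras and derivations}

\noindent{\bf 2.1) Conventions.}

We follow \cite[\S2]{can}. Let $G\subset\R_{\ge0}\times2\Z$ be a monoid, with elements $\beta=(E(\beta),\mu(\beta))$. We assume that $G$ has finitely many elements below each energy and that only $\beta=0$ has energy zero. Fix $e_0>0$ with $E(\beta)\ge e_0$ for $\beta\neq0$, and write $q^\beta=T^{E(\beta)}e^{\mu(\beta)/2}$.

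A gapped filtered $A_\infty$-structure on a graded vector space $A$ consists of maps $\m_{k,\beta}:A[1]^{\otimes k}\to A[1]$ of degree $1-\mu(\beta)$, with $\m_{0,0}=0$, such that the $\m_k=\sum q^\beta\m_{k,\beta}$ satisfy the $A_\infty$-relations. Homomorphisms $\{\f_{k,\beta}\}$ have $\f_{0,0}=0$. We regard a dg algebra as an $A_\infty$-algebra by
\begin{equation}\label{dga}
\m_1(x)=-dx,\qquad \m_2(x,y)=(-1)^{\deg x}xy .
\end{equation}
The convention of \cite{can} becomes this one after multiplying elements by signs depending only on their degree. We use the following Whitehead type theorem.

\begin{thm}[Theorem 2.2 in \cite{can}]\label{wh}
A gapped filtered $A_\infty$-homomorphism over $\R$ is a homotopy equivalence if $\f_{1,0}$ is a quasi-isomorphism of $\m_{1,0}$-complexes.
\end{thm}

\noindent{\bf 2.2) Coefficients in an algebra.}

For a graded algebra $S$, the operations extend to $A\otimes S$ by multiplying the coefficients in order, with Koszul signs. Let $D=\sum q^\beta D_\beta$ be a series of derivations of $S$ and $B=\sum q^\beta b_\beta$ a series in $A\otimes S$, both of total degree one. Put
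\[
\MC(D,B)=DB-\sum_k\m_k(B,\dots,B).
\]
Let $\m^B_k$ be obtained by inserting $B$ in all possible ways between the inputs. The $A_\infty$-relations and the Leibniz rule give
\begin{equation}\label{bianchi}
(D-\m^B_1)\MC(D,B)=D^2B,
\end{equation}
provided that the sums involved are finite for each $\beta$. For a dg algebra, $\MC(D,B)=DB+dB+B^2$ and $D-\m_1^B=D+d+[B,\cdot\,]$.

\smallskip
\noindent{\bf 2.3) The case of finite rank.}

Let $H$ have a finite homogeneous basis $\{p\}$. Put $\widehat F=\R\langle\!\langle\xi_p\rangle\!\rangle$, with $\deg\xi_p=1-\deg p$, and $\tau=\sum p\otimes\xi_p$. Dualizing the bar complex gives the following standard dictionary.

\begin{itemize}
\item The equation $\MC(D,\tau)=0$ identifies gapped filtered $A_\infty$-structures on $H$ with series $D$ of continuous derivations of $\widehat F$, of degree one, such that $D^2=0$ and the $D_0\xi_p$ have no constant term. The generating series of class $\beta$ are the $\pm D_\beta\xi_p$.
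\item The formula $x=\sum_k\f_k(\tau,\dots,\tau)$ identifies homomorphisms $\f:H\to A$ with series $x=\sum q^\beta x_\beta$ in $A\widehat\otimes\widehat F$, of degree one, such that $\MC(D,x)=0$ and $x_0$ has no constant term.
\end{itemize}

\section{Locally nilpotent connections}

In this section $L$ is any closed connected manifold of dimension $n\ge1$. The graded vector spaces $V$ live in finitely many degrees but may have infinite dimension. \emph{All tensor products are algebraic.}

\smallskip
\noindent{\bf 3.1) Flat connections with coefficients.}

Let $R$ be a unital dg algebra. For compact $K\subset L$, let $\Omega(K)$ be the algebra of germs of forms along $K$. We define a dg category $\mathcal C(K,R)$. An object is a pair $N=(V,b)$, where $b\in\Omega(K)\otimes\End V\otimes R$ has degree one and $db+b^2=0$. Here $d$ includes the differential of $R$. The morphism complexes are
\[
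\Omega(K)\otimes\Hom(V,V')\otimes R,\qquad \nabla u=du+b'u-(-1)^{\deg u}ub .
\]
In any dg category, an \emph{equivalence} is a closed morphism of degree zero which is invertible up to homotopy. Put $\one=(\R,0)$. An invertible element $g$ of degree zero is an isomorphism from $(V,b)$ to $(V,g\cdot b)$, where $g\cdot b=gbg^{-1}-(dg)g^{-1}$.

Given a finite flag $0=V_0\subset\dots\subset V_l=V$ of graded subspaces, let $\n\subset\End V$ consist of the maps sending each $V_i$ into $V_{i-1}$. Then $\n^l=0$.

\begin{defn}
An element $b$ is \emph{locally nilpotent} if each point of $K$ has a neighbourhood $U$ on which $b\in\Omega(U)\otimes\n\otimes R$ for some flag. An object $(V,b)$ is \emph{admissible} if $b$ is locally nilpotent and the object is equivalent to $\one$ near each point of $K$.
\end{defn}

\begin{lem}\label{disc}
If $K$ is an embedded disc, possibly with corners, then every admissible object over $K$ is equivalent to $\one$.
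\end{lem}

\begin{proof}
Choose a neighbourhood $U$ of $K$ and a smooth map $\Phi$ from $[0,1]\times U$ to the domain of $b$, such that $\Phi_1$ is the inclusion and $\Phi_0$ is constant with value in $K$. Write $\Phi^*b=b'+ds\,b''$. By compactness we can shrink $U$ and divide $[0,1]$ into $m$ intervals so that, on each interval and locally on $U$, $b''$ takes values in $\n\otimes R$ for one of finitely many flags. Let $l$ bound their lengths. Then $b''(s_1)\cdots b''(s_j)=0$ whenever the $s_i$ are monotone and $j\ge lm$.

The iterated integral series for the solution of $\partial_sg=gb''$, $g(0)=1$, is therefore a finite sum, and so is the series for $g^{-1}$. The flat connection $g\cdot\Phi^*b$ has no $ds$-component, so it does not depend on $s$. Hence $N$ is isomorphic to $\Phi_0^*N$, which is equivalent to $\one$.
\end{proof}

Define a dg category $\mathcal B(R)$ like $\mathcal C(K,R)$, with $\Omega(K)$ replaced by $\R$ and $R$ replaced by $R\otimes R^{op}$. An object with underlying space $Y$ assigns a complex $Y\otimes P$ to each dg $R$-bimodule $P$. We call this complex its \emph{value at $P$}. The morphism complex above is the value at $R$ of an object $\bHom_K(N,N')$ of $\mathcal B(R)$, with $Y=\Omega(K)\otimes\Hom(V,V')$. Restrictions, and compositions with fixed morphisms, are morphisms of $\mathcal B(R)$.

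A sequence of objects of $\mathcal B(R)$ given by a short exact sequence of the spaces $Y$ is an exact triangle. So the two-out-of-three rule for equivalences applies to maps of such sequences. The reason for using $\mathcal B(R)$ is that each of its morphisms involves only finitely many elements of $R$.

\smallskip
\noindent{\bf 3.2) Gluing.}

Let $K=K_1\cup K_2$ with $K_i$ compact, and put $K_{12}=K_1\cap K_2$. A \emph{triple} $\mathcal N=(N_1,N_2,\varphi)$ consists of objects $N_i$ over $K_i$ and an equivalence $\varphi:N_1\to N_2$ over $K_{12}$. Triples form the usual homotopy fibre product of dg categories. A morphism $\mathcal N\to\mathcal N'$ is $(u_1,u_2,h)$, where $u_i:N_i\to N_i'$, and $h:N_1\to N_2'$ is defined over $K_{12}$ and has degree one less. Its differential is
\[
(\nabla u_1,\ \nabla u_2,\ \varphi'u_1-u_2\varphi-\nabla h).
\]
This again defines objects $\bHom(\mathcal N,\mathcal N')$ of $\mathcal B(R)$. By the five lemma, a closed morphism of degree zero is an equivalence if $u_1$ and $u_2$ are.

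The sequence $0\to\Omega(K)\to\Omega(K_1)\oplus\Omega(K_2)\to\Omega(K_{12})\to0$ is exact. Hence the functor $N\mapsto(N,N,1)$ induces equivalences on the objects $\bHom$. In particular, objects over $K$ with equivalent triples are equivalent, and a morphism is an equivalence if it is one over $K_1$ and over $K_2$.

\begin{lem}\label{glue}
Every triple with $N_1,N_2$ admissible is equivalent to $(N,N,1)$ for an admissible object $N$ over $K$.
\end{lem}

\begin{proof}
We combine the Eilenberg swindle with Whitehead's factorization of a rotation into elementary matrices. Write $N_i=(V_i,b_i)$ and let $\psi$ be a homotopy inverse of $\varphi$. Choose open sets $U_i\supset K_i$ such that $N_i$ is admissible on $U_i$, and $\varphi$, $\psi$ and the homotopies are defined on $U_{12}=U_1\cap U_2$.

An \emph{elementary move} is a transformation $b\mapsto(1+\nu)\cdot b$, where $\nu^2=0$ and, near each point, $b$ and $\nu$ take values in $\n\otimes R$ for one and the same flag. Then $(1+\chi\nu)\cdot b$ is locally nilpotent for every function $\chi$.

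\smallskip\noindent{\bf Step 1.} \ Stabilization.

Let $N^\infty$ be the countable direct sum of copies of $N$, and let $\sigma$ be the injective shift on it. On $\R\oplus\R[1]$, let $\iota$ be the degree one map identifying $\R[1]$ with $\R$, and let $\iota^*$ be the map in the opposite direction. Thus $\iota^2=(\iota^*)^2=0$ and $\iota\iota^*+\iota^*\iota=1$. For a closed degree zero endomorphism $j$ of $(W,b)$, put $\Cone(j)=(W\otimes(\R\oplus\R[1]),\,b+\iota j)$. Set
\begin{align*}
N_1'&=\Cone(\sigma\text{ on }N_1^\infty)\oplus\Cone(1\text{ on }(V_2^\infty,0))&&\text{over }U_1,\\
N_2'&=\Cone(1\text{ on }(V_1^\infty,0))\oplus\Cone(\sigma\text{ on }N_2^\infty)&&\text{over }U_2.
\end{align*}
These are locally nilpotent and have the same underlying space. The inclusion $i_1:N_1\to N_1'$ of the first unshifted copy is an equivalence. So is the projection $p_2:N_2'\to N_2$ onto the first unshifted copy.

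\smallskip\noindent{\bf Step 2.} \ Over $U_{12}$, finitely many elementary moves lead from $N_1'$ to $N_2'$.

Put $j_1=\sigma\oplus1$ and $j_2=1\oplus\sigma$ on $N_1^\infty\oplus N_2^\infty$.

(a) Flatness of $b_2$ gives $(1-\iota^*b_2)\cdot\iota=b_2+\iota$. Applied to the second summand, this takes $N_1'$ to $\Cone(j_1)$. The move is elementary: take a local flag for $b_2$ and refine each graded piece by the image of $\iota$.

(b) Regard $\varphi$ and $\psi$ as off-diagonal endomorphisms of $N_1^\infty\oplus N_2^\infty$. Apply the closed automorphisms $1+\varphi$, $1-\psi$, $1+\varphi$ in turn. To see that each is elementary, filter first by the image of $\iota$, then by the target summand of $\varphi$ or $\psi$, and then by local flags for $b_1,b_2$. We arrive at $\Cone(g_0j_1g_0^{-1})$, where $g_0=(1+\varphi)(1-\psi)(1+\varphi)$.

(c) Since $g_0$ is homotopic to $\varphi-\psi$, we have $j_2-g_0j_1g_0^{-1}=\nabla h$ for some $h$. The move $1+\iota h$ leads to $\Cone(j_2)$. It is elementary for the flags used in (b).

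(d) The inverse of move (a), for the first summand, leads to $N_2'$.

Let $\gamma=(1+\nu_6)\cdots(1+\nu_1):N_1'\to N_2'$ be the composite. Moves (a), (c) and (d) do not affect $p_2\gamma i_1$. Hence $p_2\gamma i_1=2\varphi-\varphi\psi\varphi$, which is homotopic to $\varphi$.

\smallskip\noindent{\bf Step 3.} \ Interpolation.

Take a partition of unity $\{1-\rho,\rho\}$ subordinate to $U_1,U_2$. Let $\chi_1,\dots,\chi_6$ be functions of $\rho$ which rise from $0$ to $1$ in successive disjoint closed subintervals of $(0,1)$. Put $g=(1+\chi_6\nu_6)\cdots(1+\chi_1\nu_1)$. Near each point at most one $\chi_i$ is nonconstant, the earlier ones being $1$ and the later ones $0$. So $g\cdot N_1'$ is locally nilpotent. It equals $N_1'$ for $\rho$ near $0$ and $N_2'$ for $\rho$ near $1$, and therefore extends to an object $N$ over $U_1\cup U_2$. The maps $g^{-1}$ and $\gamma g^{-1}$, extended by the identity, identify $(N,N,1)$ with $(N_1',N_2',\gamma)$. By Steps 1 and 2, this triple is equivalent to the given one.
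\end{proof}

\noindent{\bf 3.3) Universal connections.}

We consider dg algebras $R$ obtained from $\R$, or from the group algebra $\R\langle y_1^{\pm1},\dots,y_r^{\pm1}\rangle$ of a free group, by adjoining finitely many free generators one at a time, each with differential in the preceding algebra.

Let $\DD_R\in\mathcal B(R)$ be the object whose value at $P$ consists, in degree $i$, of the pairs $(\alpha,\theta)$ with $\alpha\in P^i$ and $\theta:R\to P$ a derivation of degree $i-1$. Its differential is
\[
\partial(\alpha,\theta)=\bigl(d\alpha,\ [d,\theta]-(-1)^i[\alpha,\cdot\,]\bigr).
\]
Its space $Y$ has one basis vector for $\alpha$ and one for each generator of $R$. Equivalently, $\DD_R(P)=\Hom_{R\otimes R^{op}}(Q,P)$, where $Q$ is the cone of the inclusion of $\ker(R\otimes R\to R)$ into $R\otimes R$. The bimodule $Q$ is finitely generated and semi-free, and $(1,0)\in\DD_R(R)$ is the standard quasi-isomorphism $Q\to R$.

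For an object $N=(V,b)$ and for a triple $\mathcal N$, define
\begin{align*}
\kappa&:\DD_R\to\bHom_K(N,N),&\kappa(\alpha,\theta)&=\alpha+\theta(b),\\
\kappa&:\DD_R\to\bHom(\mathcal N,\mathcal N),&\kappa(\alpha,\theta)&=\bigl(\alpha+\theta(b_1),\,\alpha+\theta(b_2),\,(-1)^{\deg\theta}\theta(\varphi)\bigr).
\end{align*}
Applying $\theta$ to $db+b^2=0$ and to $\nabla\varphi=0$ shows that these are closed morphisms of $\mathcal B(R)$. We call $N$, or $\mathcal N$, \emph{universal} if $\kappa$ is an equivalence. By 3.2), $N$ is universal if and only if $(N,N,1)$ is.

\begin{lem}\label{inv}
A triple equivalent to a universal triple is universal.
\end{lem}

\begin{proof}
Let $\mathcal N$ be universal and $\mathcal N'$ equivalent to it, with maps $\kappa,\kappa'$. Conjugation gives an equivalence $u:\bHom(\mathcal N,\mathcal N)\to\bHom(\mathcal N',\mathcal N')$ which preserves the class of the identity. Both $\kappa$ and $\kappa'$ send $(1,0)$ to the identity. So the endomorphism $(u\kappa)^{-1}\kappa'$ of $\DD_R$ fixes the class of $(1,0)$. It comes from an endomorphism of $Q$ which commutes with $Q\to R$ up to homotopy. This endomorphism is a quasi-isomorphism of a semi-free bimodule, hence a homotopy equivalence. Thus $\kappa'$ is an equivalence.
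\end{proof}

\begin{prop}\label{univ}
Take a handle decomposition of $L$, ordered by index, with one $0$-handle and $r$ handles of index one. Let $R_1$ be either of the following dg algebras, where $\deg y_i=\deg z=0$ and $\deg a=-1$:
\begin{enumerate}
\item[(I)] $\R\langle y_1^{\pm1},\dots,y_r^{\pm1}\rangle$, with $d=0$;
\item[(II)] $\R\langle y_1,\dots,y_r,z,a\rangle$, with $da=wzw-1$ for $w=y_1\cdots y_r\,y_r\cdots y_1$.
\end{enumerate}
Then there exist
\begin{itemize}
\item a dg algebra $R$, obtained from $R_1$ by adjoining one free generator of degree $1-\lambda$ for each handle of index $\lambda\ge2$,
\item a dg algebra map $\ep:R\to\R$, sending $y_i,z$ to $1$ and the other generators to $0$,
\item an admissible universal object $N$ of $\mathcal C(L,R)$ with $\ep_*N$ equivalent to $\one$.
\end{itemize}
\end{prop}

\begin{proof}
We prove the same statement for the successive handlebodies $K\subset L$. By Lemmas \ref{glue} and \ref{inv}, it suffices at each stage to find a universal triple of admissible objects whose image under $\ep$ is equivalent to $(\one,\one,1)$.

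\smallskip\noindent{\bf Step 1.} \ Handles of index $0$ and $1$.

In case (II), $w$ has a left and a right inverse in $H^0(R_1)$. Hence so has $y_1$, then $y_2$, and so on. Thus in both cases the $y_i$ are invertible in $H^0(R_1)$.

Let $K_1$ be the $0$-handle and $K_2$ the union of the $1$-handles. Take $\mathcal N=(\one,\one,\varphi)$, where $\varphi$ is $1$ on one foot of the $i$-th handle and $y_i$ on the other. Then $\ep(\varphi)=1$. By the Poincar\'e lemma, $\bHom(\mathcal N,\mathcal N)$ is equivalent to its subobject of locally constant functions, whose value at $P$ is
\[
P\oplus P^r\to P^{2r},\qquad(\alpha,(\alpha_i))\mapsto(\alpha-\alpha_i,\ y_i\alpha-\alpha_iy_i)_i .
\]
Requiring $\alpha_i=\alpha$, and that the components at the first feet vanish, defines a subobject $P\to P^r$ with contractible quotient. The map $\kappa$ lands in it and is given by $(\alpha,\theta)\mapsto(\alpha,\pm\theta(y_i))$.

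In case (I) this is an isomorphism. In case (II) it is surjective, and its kernel has coordinates $\theta(z),\theta(a)$. Up to shift, the kernel is the cone of $\alpha\mapsto w\alpha w$. It is contractible because $w$ is invertible up to homotopy.

\smallskip\noindent{\bf Step 2.} \ Attaching a handle of index $\lambda\ge2$.

Suppose that $R$ and $N$ have been constructed over $K_1$. Let $K_2$ be the next handle and $\Sigma=K_{12}\cong S^{\lambda-1}\times D^{n-\lambda}$. Cut $\Sigma$ into two discs $\Sigma_\pm$ meeting in $\Sigma_0\cong S^{\lambda-2}\times D^{n-\lambda}$. Lemma \ref{disc} gives equivalences $\varphi_\pm:N\to\one$ over $\Sigma_\pm$. Let $\zeta$ be a closed form generating the reduced cohomology of $\Sigma_0$. For $\lambda=2$ we take the characteristic function of one component.

Over $\Sigma_0$, $\varphi_+$ is homotopic to $(c'+c\zeta)\varphi_-$ for cocycles $c'\in R^0$ and $c\in R^{2-\lambda}$. Restriction to a suitable point shows that $c'$ is invertible in $H^0(R)$. After modifying $\varphi_+$ we may therefore assume
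\[
\varphi_+-\varphi_-=c\,\zeta\varphi_-+\nabla h .
\]
We have $\ep(c)=0$. For $\lambda>2$ this holds by degree. For $\lambda=2$, each $\ep_*\varphi_\pm$ is homotopic to a constant multiple of a fixed equivalence $\ep_*N\to\one$ over $K_1$. So $1+\ep(c)\zeta$ is constant, and $\ep(c)=0$.

Put $R'=R\langle x\rangle$, with $dx=c$ and $\ep(x)=0$. Over $R'$ we have $\varphi_+-\varphi_-=\nabla h'$, where $h'=h+x\zeta\varphi_-$. Take a partition of unity $\{\chi,1-\chi\}$ subordinate to small neighbourhoods of $\Sigma_+,\Sigma_-$. The formulas
\[
\varphi=\varphi_-+\nabla(\chi h')=\varphi_+-\nabla((1-\chi)h')
\]
define an equivalence $N\to\one$ over $\Sigma$. The form $v=d\chi\wedge\zeta$ generates $H^{\lambda-1}(\Sigma)$, and
\begin{equation}\label{phix}
\varphi=\pm\, x\,v\varphi_-+(\text{terms defined over }R).
\end{equation}
Take $\mathcal N=(N,\one,\varphi)$. Since $\Sigma$ is connected, $\ep_*\varphi$ is homotopic to a constant multiple of the fixed equivalence $\ep_*N\to\one$. So $\ep_*\mathcal N$ is equivalent to $(\one,\one,1)$.

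\smallskip\noindent{\bf Step 3.} \ This triple is universal.

Regard $\DD_R$ as an object of $\mathcal B(R')$ by extension of scalars. Then $\kappa$ is a map between the exact sequences
\[
\begin{array}{ccccccccc}
0&\to&\DD'&\to&\DD_{R'}&\to&\DD_R&\to&0,\\
0&\to&\mathbf C'&\to&\bHom(\mathcal N,\mathcal N)&\to&\bHom_{K_1}(N,N)&\to&0.
\end{array}
\]
It is an equivalence on the right by induction. The kernel $\mathbf C'$ consists of the elements $(0,u_2,h)$. Composition with $\varphi$ shows that it is equivalent to the relative de Rham complex of $(K_2,\Sigma)$, whose cohomology is spanned by $(0,v)$. So $\alpha\mapsto(0,0,\pm\alpha v\varphi)$ defines an equivalence from $P[-\lambda]$ to $\mathbf C'$.

The kernel $\DD'$ consists of the derivations vanishing on $R$, and $\alpha=\theta(x)$ identifies it with $P[-\lambda]$. By \eqref{phix}, $\kappa$ sends $\alpha$ to $(0,0,\pm\alpha v\varphi_-)$. Finally, $v\varphi-v\varphi_-=\pm\nabla(v\chi h')$ on all of $\Sigma$. Hence $\kappa$ is an equivalence on the left, and so also in the middle.
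\end{proof}

\section{Supports of the operations associated to Lagrangian submanifolds}

Now let $L\subset M$ be a relatively spin Lagrangian submanifold. Fix a compatible almost complex structure $J$, and give $L$ the induced Riemannian metric. The \emph{perimeter} of $(x_0,\dots,x_k)\in L^{k+1}$ is $\sum_{i=0}^k\operatorname{dist}(x_i,x_{i+1})$, where $x_{k+1}=x_0$.

\begin{defn}
A map $\phi:\Omega(L)^{\otimes k}\to\Omega(L)$ has \emph{reach at most $\ell$} if, for all forms $h_1,\dots,h_k$ and every $x_0\in\supp\phi(h_1,\dots,h_k)$, there are $x_i\in\supp h_i$ such that $(x_0,\dots,x_k)$ has perimeter at most $\ell$.
\end{defn}

The exterior derivative and the wedge product have reach zero. For given $h_i$ the permitted points $x_0$ form a closed set, so a bound on the reach is preserved by sums and by integration over parameters. By the triangle inequality, inserting a map of reach at most $\ell'$ into a map of reach at most $\ell$ gives a map of reach at most $\ell+\ell'$.

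By \cite[Theorem 2.5]{II}, the moduli spaces $\mathcal M_{k+1}(\beta)$ of stable discs form a tree-like K-system. Theorem 21.35 of \cite{K} turns this system into a gapped filtered $A_\infty$-structure on $\Omega(L)$, whose homotopy type does not depend on the choices \cite[Corollary 2.9]{II}. Here $G$ is generated by the energies and Maslov indices of stable discs. We recall the features of the construction \cite[Chapter 22]{K} that we need.

\begin{enumerate}
\item[(i)] The energy zero part is the de Rham dg algebra. We normalize its signs as in \eqref{dga}.
\item[(ii)] At each of a sequence of stages, one treats finitely many pairs $(k,\beta)$. For $\beta\ne0$ one puts
\[
\m_{k,\beta}(h_1,\dots,h_k)=\pm\,ev_{0!}\bigl(ev_1^*h_1\wedge\dots\wedge ev_k^*h_k;\mathfrak S^\eta\bigr).
\]
This is a finite sum of fibre integrals over the zero sets of a perturbation $\mathfrak S^\eta$ in compact parts of Kuranishi charts. The perturbation converges to the Kuranishi map as $\eta\to0$, and any sufficiently small $\eta>0$ may be used.
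\item[(iii)] Consecutive stages are joined by pseudo-isotopies $(\m^s,\mathfrak c^s)$ with $\mathfrak c^s_{k,0}=0$. These are defined by the same formula on $[0,1]\times\mathcal M_{k+1}(\beta)$, again with arbitrarily small perturbations.
\item[(iv)] The full structure is obtained by extending $\mathfrak c^s$ by zero to the remaining pairs $(k,\beta)$ and integrating $\partial_s\m^s=\pm[\mathfrak c^s,\m^s]$ back from later stages. Each final $\m_{k,\beta}$ is thus a finite sum of iterated integrals of compositions of the operators in (i)--(iii), with classes adding up to $\beta$.
\end{enumerate}

We also use the reverse isoperimetric inequality, in the case of discs.

\begin{thm}[Theorem 1.1 in \cite{GS}]\label{rii}
There is a constant $C_J$ such that every $J$-holomorphic map $u:(D^2,\partial D^2)\to(M,L)$ satisfies $\operatorname{length}(u|_{\partial D^2})\le C_J\int u^*\omega$.
\end{thm}

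\begin{prop}\label{reach}
The choices can be made so that, for some constant $C_0$ and all $k$ and $\beta\in G$, the reach of $\m_{k,\beta}$ and the number $|\mu(\beta)|$ are at most $C_0E(\beta)$.
\end{prop}

\begin{proof}
The boundary of a stable disc is a closed curve passing through the marked points in order. Apply Theorem \ref{rii} to each disc component. It follows that the perimeter of $(ev_0,\dots,ev_k)$ is at most $C_JE(\beta)$ on $\mathcal M_{k+1}(\beta)$.

The perimeter is continuous on Kuranishi charts, and each stage involves finitely many charts. So for small perturbations it is at most $(C_J+1)E(\beta)$ on all the perturbed zero sets in (ii) and (iii). The operators defined there have reach at most $(C_J+1)E(\beta)$. This bound is additive in $\beta$, so by (iv) it holds for the final operations.

The Maslov class is represented by a closed $2$-form on $M$ vanishing on $L$. Its integral over a stable disc is bounded in absolute value by a constant times the area. This gives the second bound on generators of $G$, and hence on $G$.
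\end{proof}

From now on we use only (i) and Proposition \ref{reach}.

\begin{lem}\label{finite}
Let $S$ be a graded algebra and $t\in S$, and let $b\in\Omega(L)\otimes\End V\otimes S$ be locally nilpotent. There is a constant $C_1$ with the following property. If $\m_{k,\beta}(X_1,\dots,X_k)\ne0$ in $\Omega(L)\otimes\End V\otimes S$, and all but $s$ of the $X_i$ are equal to $b$ or to $1\otimes1\otimes t$, then
\[
k\le C_1(1+s+E(\beta)).
\]
\end{lem}

\begin{proof}
Cover $L$ by finitely many open sets with flags for $b$, of length at most $l$. Choose $\delta>0$ such that every set of diameter at most $3\delta$ lies in one of them. Write $b=\sum\rho_ab$, for a partition of unity whose supports have diameter at most $\delta$. Expand by multilinearity and consider a nonzero term.

Suppose that, apart from the $s$ exceptional inputs, there are $j$ inputs $b$ and $j'$ inputs $t$. Disregard the inputs $t$. The exceptional inputs cut the remaining ones into $s+1$ runs. These runs contain at least $j/l-s-1$ disjoint groups of $l$ consecutive inputs $\rho_ab$.

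Suppose that the supports in one group had a union of diameter at most $3\delta$. Then all its inputs would lie in $\Omega(L)\otimes\n\otimes S$ for a single flag. Since $\n^l=0$, the term would vanish. So each group contains two supports at distance more than $\delta$. The groups occupy disjoint parts of the polygon, and the bound on the reach gives
\[
(j/l-s-1)\,\delta\le C_0E(\beta).
\]
On forms $h_i$, the output of $\m_{k,\beta}$ has degree $\sum(\deg h_i-1)+2-\mu(\beta)$, which must be nonnegative. Hence $j'\le(n-1)(j+s)+2+C_0E(\beta)$. Since $k=j+j'+s$, the lemma follows.
\end{proof}

\section{Polynomial models and Morse complexes}

Morse complexes are formed with any Morse--Smale gradient-like vector field.

\begin{thm}\label{main}
Let $L$ be a relatively spin Lagrangian submanifold of a closed symplectic manifold, and $f$ any Morse function on $L$. There are a constant $C$ and a strictly unital gapped filtered $A_\infty$-structure on $CM^*(f)\otimes\Lambda_{0,nov}$, deforming the Morse differential and homotopy equivalent to the filtered $A_\infty$-algebra of $L$, with the following properties.

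{\rm(1)} In a suitable basis, the generating series of class $\beta$ are noncommutative polynomials of degree at most $C(1+E(\beta))$ in the variables $\xi_p$ and the inverses $(1+\xi_p)^{-1}$, $\deg p=1$.

{\rm(2)} If $f$ has a spare pair, no inverses are needed: $\m_{k,\beta}=0$ for all $k>C(1+E(\beta))$.
\end{thm}

The proof has four steps.

\smallskip\noindent{\bf Step 1.} \ The variables.

If $f$ has a spare pair, take $g$ as in the definition and use case (II) of Proposition \ref{univ}. Otherwise take $g=f$ and use case (I). Cancelling $c_0(g)-1$ pairs of critical points of indices $0,1$ gives a handle decomposition with one $0$-handle \cite{Mi}. The proposition then provides $R$, $\ep$ and $N=(V,b)$.

For each cancelled pair, adjoin to $R$ two free generators $u,u'$ of degrees $0,1$, with $du=u'$ and $\ep(u)=\ep(u')=0$. The new $\DD_R$ maps onto the old one with contractible kernel, and $\kappa$ factors through this map. So $N$ remains universal.

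Put $F=R\langle t\rangle$, where $\deg t=1$, and define
\[
d_Ft=-t^2,\qquad d_Fr=dr-[t,r]\quad(r\in R).
\]
Then $d_F^2=0$, and $b+t$ is flat for the differential $d_\Omega+d_F$, where $d_\Omega$ is the exterior derivative. Let the $\xi_p$ be $t$ together with the elements $x-\ep(x)$, where $x$ runs over the generators of $R$. Exactly $c_i(f)$ of them have degree $1-i$. In case (II), $z$ and $a$ account for the spare pair, and $F=\R\langle\xi_p\rangle$. In case (I), the elements $y_i$, which have the form $1+\xi_p$, are inverted in addition.

The \emph{length} $\|X\|$ of $X\in F$ is the least $\ell$ such that $X$ is a linear combination of products of at most $\ell$ letters. The letters are the $\xi_p$ and, in case (I), the $y_i^{-1}$. For a vector space $Y$, the length of an element of $Y\otimes F$ is the maximal length of its coefficients. For a derivation $\theta$ of $F$, put $\|\theta\|=\max_p\|\theta\xi_p\|$. Then
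\begin{equation}\label{der}
\|\theta X\|\le\|\theta\|+\|X\|+1 .
\end{equation}

\smallskip\noindent{\bf Step 2.} \ The linearized equation.

Let $F'$ be $F$ with the differential $d_F+[t,\cdot\,]$. This differential restricts to $d$ on $R$ and sends $t$ to $t^2$, so $F'$ is a dg $R$-bimodule. The map $\theta\mapsto(\theta t,\theta|_R)$ identifies $\Der F$ with $\DD_R(F')$, up to a shift of degree. Under this identification,
\[
\partial\theta=[d_F,\theta],\qquad\kappa\theta=\theta(b+t).
\]
The value of $\bHom_L(N,N)$ at $F'$ is
\[
\mathcal E=\Omega(L)\otimes\End V\otimes F,\qquad \nabla=d_\Omega+d_F+[b+t,\cdot\,].
\]
Let $\g=\DD_R(R)\subset\Der F$. It consists of the derivations which send $t$ and $R$ into $R$, and it is closed under $\partial$ and under commutators. Give $\g\oplus\mathcal E$ the cone differential
\[
\mathbf d(\theta,X)=(\partial\theta,\ \kappa\theta-\nabla X).
\]

\begin{lem}\label{lin}
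There is a constant $C_2$ such that every $\mathbf d$-cocycle of length at most $\ell$ is the coboundary of an element of length at most $\ell+C_2$.
\end{lem}

\begin{proof}
First replace $\g$ by $\Der F$. The complex is then the value at $F'$ of the cone of $\kappa$, which is contractible in $\mathcal B(R)$. A contraction is a finite sum of linear maps of $Y$ tensored with left and right multiplications by fixed elements of $R$. It therefore increases length by a bounded amount.

To return to $\g$, write $F'=R\oplus I$, where $I$ is the ideal generated by $t$. Put $\overline R=\ker\ep$. Multiplication gives an isomorphism of dg bimodules
\[
I\cong R\otimes t\R[t]\otimes(R\oplus\overline R\,tF).
\]
The contraction $t^{2j}\mapsto t^{2j-1}$, $t^{2j-1}\mapsto0$ of $t\R[t]$ induces a bimodule contraction of $I$. It does not increase length, as one sees by splitting each word $r\in R$ as $\ep(r)+(r-\ep(r))$. Thus $\Der F=\g\oplus\DD_R(I)$, and the second summand has a contraction which does not increase length.

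Suppose now that $\mathbf d(\theta+\theta',X)\in\g\oplus\mathcal E$, with $\theta\in\g$ and $\theta'\in\DD_R(I)$. Then $\partial\theta'=0$, so $\theta'=\partial\theta''$ with $\|\theta''\|\le\|\theta'\|$. The element $(\theta,X-\kappa\theta'')$ of $\g\oplus\mathcal E$ has the same coboundary. By \eqref{der}, its length is larger by at most a constant.
\end{proof}

\noindent{\bf Step 3.} \ The nonlinear equation.

\begin{prop}\label{solve}
There are series of total degree one
\[
D=d_F+\sum_{\beta\ne0}q^\beta D_\beta,\qquad B=b+t+\sum_{\beta\ne0}q^\beta b_\beta,
\]
with $D_\beta\in\g$ and $b_\beta\in\mathcal E$, such that $D^2=0$, $\MC(D,B)=0$, and $\|D_\beta\|=O(E(\beta))$.
\end{prop}

\begin{proof}
By Lemma \ref{finite}, the coefficient of $q^\beta$ in $\MC(D,B)$ is a finite sum for any such series. The same holds for the sums in \eqref{bianchi}. Both equations hold in energy zero. Put
\[
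C_3=C_1\max(1,\|b\|),\qquad C_4=3C_3+C_2+1,\qquad C_5=C_3+2C_4/e_0 .
\]
We construct $D_\beta$ and $b_\beta$ by induction on the energy, subject to
\begin{equation}\label{est}
\|D_\beta\|,\ \|b_\beta\|\le C_5E(\beta)-C_4 .
\end{equation}

Truncate $D$ and $B$ to energies less than $E(\beta)$. Let $O_\beta\in\g$ and $o_\beta\in\mathcal E$ be the coefficients of $q^\beta$ in $D^2$ and in $\MC(D,B)$ for these truncations. The coefficients of lower energy vanish. So $[D,D^2]=0$ gives $\partial O_\beta=0$, and \eqref{bianchi} gives $\nabla o_\beta=\kappa O_\beta$. Thus $(O_\beta,o_\beta)$ is a $\mathbf d$-cocycle. The equations to be solved in class $\beta$ read
\[
\mathbf d(D_\beta,-b_\beta)=-(O_\beta,o_\beta).
\]
By Lemma \ref{lin}, it is enough to show that each term of $(O_\beta,o_\beta)$ has length at most $C_5E(\beta)-C_4-C_2$.

The terms $D_{\beta_1}D_{\beta_2}\xi_p$ and $D_{\beta_1}b_{\beta_2}$ have length at most $C_5E(\beta)-2C_4+1$, by \eqref{der} and \eqref{est}. This suffices.

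Every other term is an operation $\m_{k,\beta'}$ applied to $s$ inputs $b_{\beta_1},\dots,b_{\beta_s}$ and to $k-s$ inputs $b$ or $t$. Here $\beta'+\sum\beta_i=\beta$, and either $s\ge2$ or $\beta'\ne0$. By Lemma \ref{finite} and \eqref{est}, a nonzero term of this kind has length at most
\[
C_5\bigl(E(\beta)-E(\beta')\bigr)-sC_4+C_3\bigl(1+s+E(\beta')\bigr).
\]
We therefore need
\[
(s-1)C_4+\frac{2C_4}{e_0}E(\beta')\ \ge\ C_2+(s+1)C_3 .
\]
If $s\ge2$, this follows from $3(s-1)\ge s+1$. If $s\le1$, then $E(\beta')\ge e_0$, and the left side is at least $C_4\ge C_2+2C_3$.
\end{proof}

Let $H$ be spanned by symbols $p$ dual to the $\xi_p$. Expand the inverses $y_i^{-1}$ as geometric series. Then $D$ extends to $\widehat F$, and by 2.3) it defines a gapped filtered $A_\infty$-structure on $H$. The bound on $\|D_\beta\|$ gives property (1), and in case (II) it gives property (2).

Since $D_\beta\in\g$, the letter $t$ occurs only in the term $-t^2$ of $Dt$ and in the terms $-[t,\xi_p]$ of the other $D\xi_p$. This says that the basis vector dual to $t$ is a strict unit.

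\smallskip\noindent{\bf Step 4.} \ Comparison with $\Omega(L)$.

The element $\bar b=\ep(b)$ is locally nilpotent and flat. By Lemma \ref{finite}, the operations $\m^{\bar b}_{k,\beta}$ are finite sums. They make $\Omega(L)\otimes\End V$ a gapped filtered $A_\infty$-algebra, which we call $A_V$.

The image of $B-\bar b$ in $A_V\widehat\otimes\widehat F$ has no constant term in energy zero. The equation $\MC(D,B)=0$ becomes the equation $\MC(D,B-\bar b)=0$ for $A_V$. The rearrangement is legitimate: by Lemma \ref{finite} for $\bar b$, only finitely many terms contribute to a given $\beta$ and a given word in the $\xi_p$. By 2.3) we obtain a homomorphism $\f:H\to A_V$.

The component $\f_{1,0}$ is read off from the part of $b+t$ which is linear in the $\xi_p$. Up to signs, it is therefore the value of $\kappa$ at the bimodule $\R$ defined by $\ep$. Since $N$ is universal, $\f_{1,0}$ is a quasi-isomorphism.

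Let $N'=(V[1]\oplus\R,b')$ be the cone of an equivalence $\ep_*N\to\one$. It is contractible, and $b'$ is locally nilpotent. Let $\mathfrak p$ be the algebra of endomorphisms of $V[1]\oplus\R$ which preserve $\R$. Then $b'\in\Omega(L)\otimes\mathfrak p$. As above, the operations $\m^{b'}_{k,\beta}$ make $\Omega(L)\otimes\mathfrak p$ a gapped filtered $A_\infty$-algebra $A_{\mathfrak p}$. The two diagonal blocks are algebra maps $\mathfrak p\to\End V$ and $\mathfrak p\to\R$. They induce surjective linear homomorphisms
\[
A_V\xleftarrow{\ \pi_V\ }A_{\mathfrak p}\xrightarrow{\ \pi\ }\Omega(L).
\]
As $\m_{1,0}$-complexes, the kernel of $\pi_V$ consists of the morphisms $N'\to\one$, and the kernel of $\pi$ consists of the morphisms $\ep_*N[1]\to N'$. Both kernels are acyclic.

We lift $\f$ to $\tilde\f:H\to A_{\mathfrak p}$, by induction on the energy and, for fixed energy, on $k$. Choose any lift of $\f_{k,\beta}$. The error in the homomorphism equation of type $(k,\beta)$ is a cocycle in the acyclic complex $\Hom(H[1]^{\otimes k},\ker\pi_V)$. So it can be removed by changing the lift.

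Now $(\pi\circ\tilde\f)_{1,0}$ is a quasi-isomorphism. By Theorem \ref{wh}, $\pi\circ\tilde\f:H\to\Omega(L)$ is a homotopy equivalence.

Finally, $(H,\m_{1,0})$ and $CM^*(f)$ have the same dimension in each degree, and both have cohomology $H^*(L;\R)$. They are therefore isomorphic complexes. Transporting the structure along an isomorphism completes the proof of Theorem \ref{main}. \qed

\begin{rem}\label{tri}
A function adapted to a triangulation, as in \cite[\S5]{can}, has one critical point of index $i$ for each $i$-simplex. Let $n\ge2$. In the handle decomposition of the triangulation, the $2$-handle of a triangle passes exactly once over the $1$-handle of any of its edges. These two handles can be cancelled \cite{Mi}. So such a function has a spare pair.
\end{rem}

\begin{cor}\label{conv}
In case {\rm(2)}, let $r\ge1$ and let $b\in CM^*(f)\otimes\operatorname{Mat}_r(\Lambda_{nov})$ have degree one. If all coefficients of $b$ have $T$-adic valuation greater than $-1/C$, then the Maurer--Cartan series $\sum_k\m_k(b,\dots,b)$ and the series defining all $\m^b_k$ converge $T$-adically.
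\end{cor}

\begin{proof}
Choose $0\le\delta<1/C$ so that the valuations are at least $-\delta$. Evaluate the series on basis vectors. Each $\beta$ contributes finitely many terms, of valuation at least $E(\beta)-\delta C(1+E(\beta))$. This tends to infinity with $E(\beta)$.
\end{proof}

\begin{rem}
On any Morse complex, $\m_{k,\beta}\ne0$ forces $(n-1)k\ge\mu(\beta)-2$, by degree. For monotone $L$, a sublinear bound in (2) would thus mean that only finitely many $\m_{k,\beta}$ are nonzero altogether. We do not know whether such a model always exists.
\end{rem}

\section{Canonical models need not be polynomial}

\begin{thm}\label{counter}
There is a spin Lagrangian submanifold $L$ of a closed symplectic manifold, with a perfect Morse function $f$, such that every gapped filtered $A_\infty$-structure on $CM^*(f)\otimes\Lambda_{0,nov}=H^*(L;\Lambda_{0,nov})$ homotopy equivalent to that of $L$ has $\m_{k,0}\ne0$ for infinitely many $k$.
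\end{thm}

Papadima and Suciu \cite{PS} found obstructions to finite dimensional commutative dg models. The obstruction here is of another kind: in a free group one cannot clear denominators. Put $S=\R\langle\!\langle x_1,x_2\rangle\!\rangle$, with $x_1,x_2$ of degree zero.

\begin{lem}\label{denom}
Let $Y_i=1+x_i+(\text{higher terms})\in S$ for $i=1,2$, and put $\Gamma=Y_1Y_2Y_1^{-1}Y_2^{-1}$. For any units $a,a'\in S$, the five series $aWa'$ with $W\in\{1,Y_1,Y_2,\Gamma,\Gamma^2\}$ are not all polynomials.
\end{lem}

\begin{proof}
Suppose that they are. Replace $Y_i$ by $aY_ia^{-1}$ and put $p=aa'$. Then all five series $Wp$ are polynomials. Write $\bar u(s)$, where $s=(s_1,s_2)$, for the commutative image of $u\in S$. The $\bar Y_i$ are rational functions.

Substitute the $3\times3$ matrices
\[
x_1=\operatorname{diag}(s_1,s_1',s_1''),\qquad x_2=\operatorname{diag}(s_2,s_2',s_2'')+E_{12}+E_{23}.
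\]
Then $u$ becomes upper triangular, with diagonal $\bar u(s),\bar u(s'),\bar u(s'')$. The entries just above the diagonal are $\Delta u(s,s')$ and $\Delta u(s',s'')$, for a power series $\Delta u$. We have
\[
\Delta(uv)=\bar u(s)\,\Delta v+\Delta u\,\bar v(s'),\qquad\Delta[x_1,x_2]=s_1-s_1'.
\]
So $\Delta[u,v]$ is always divisible by $s_1-s_1'$. The quotient, restricted to $s'=s$, is antisymmetric in $u,v$, is a continuous derivation in each, and equals $1$ on $(x_1,x_2)$. Hence it is the Jacobian of $\bar u,\bar v$.

Put $Z=\Gamma-1=[Y_1,Y_2]Y_1^{-1}Y_2^{-1}$. Then $\bar Z=0$ and $\Delta Z=(s_1-s_1')\mathcal J(s,s')$, where
\begin{equation}\label{jac}
\mathcal J(s,s)=\det\bigl(\partial\log\bar Y_i/\partial s_j\bigr),\qquad \mathcal J(0,0)=1 .
\end{equation}
The $(1,2)$ entry of $Zp$ shows that $Q(s,s')=\mathcal J(s,s')\bar p(s')$ is a polynomial. The $(1,3)$ entry of $Z^2p$ shows that $\mathcal J(s,s')\mathcal J(s',s'')\bar p(s'')$ is a polynomial. In other words, $\bar p(s')$ divides $Q(s,s')Q(s',s'')$.

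Let $g_1(s')$ and $g_2(s')$ be the contents of $Q(s,s')$ and $Q(s',s'')$ as polynomials over $\R[s']$. By Gauss's lemma, $\bar p$ divides $g_1g_2$. The polynomials $g_1(s')$ and $g_2(s)$ are coprime, and both divide $Q(s,s')$. So $\bar p(s)$ divides $Q(s,s)$, and $\mathcal J(s,s)$ is a nonzero polynomial.

Define the degree of a rational function as the degree of its numerator minus that of its denominator. A logarithmic derivative has degree at most $-1$. By \eqref{jac}, $\mathcal J(s,s)$ has degree at most $-2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $y_1,y_2$ be the standard generators of the fundamental group of $S^1\vee S^1\vee S^3\vee S^5$, and put $\gamma=y_1y_2y_1^{-1}y_2^{-1}$. Let $\iota_3,\iota_5$ be the inclusions of the higher spheres. Form $X$ by attaching five $8$-cells along the Whitehead products $[\iota_3,w\cdot\iota_5]$, for $w\in\{1,y_1,y_2,\gamma,\gamma^2\}$. For each such $w$ there is a map $g_w:S^3\times S^5\to X$ which restricts to $\iota_3$ and $w\cdot\iota_5$ on the factors.

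Thicken $X$ to a compact parallelizable $18$-manifold with one handle for each cell \cite{Wa}, and let $L$ be its double. Then $L$ is orientable and $\pi_1L$ is free on $y_1,y_2$. It has a Morse function $f$ with one minimum and one maximum, whose indices lie in
\[
\{0,1,3,5,8,10,13,15,17,18\}.
\]
So $f$ is perfect, $H^2(L)=H^4(L)=H^6(L)=0$, and $L$ is spin because $H^2(L;\Z/2)=0$. By Nash's theorem \cite{Na} and resolution of singularities, $L$ is a component of the real locus of a smooth projective variety defined over $\R$. It is Lagrangian there for the Fubini--Study form.

Take a structure as in the theorem on $H=H^*(L;\R)$. We use only its energy zero part, and drop the index $\beta=0$. We have $\m_1=0$ by dimension, and there is an $A_\infty$-quasi-isomorphism $\f:H\to\Omega(L)$. Use $\f_1$ to identify $H$ with de Rham cohomology. Let $p_1,p_2\in H^1$ be dual to $y_1,y_2$, and put $\tau=p_1x_1+p_2x_2$. Choose nonzero classes $u\in H^3$ and $v\in H^5$, and define $S$-valued forms
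\[
A=\sum_k\f_k(\tau,\dots,\tau),\quad \hat u=\sum_k\f_k(u,\tau,\dots,\tau),\quad \hat v=\sum_k\f_k(\tau,\dots,\tau,v).
\]
Since $H^2=H^4=H^6=0$, the homomorphism equations give
\[
dA+A\wedge A=0,\qquad d\hat u+\hat u\wedge A=0,\qquad d\hat v+A\wedge\hat v=0,
\]
and
\begin{equation}\label{prod}
\f_1\Bigl(\sum_k\m_k(u,\tau,\dots,\tau,v)\Bigr)=-\hat u\wedge\hat v+(\text{an exact form}).
\end{equation}

On the universal cover, solve $d\Psi=\Psi A$ with $\Psi=1$ at the base point. Then $\Psi(w\,\cdot)=\rho(w)\Psi$ for a homomorphism $\rho:\pi_1L\to S^\times$ with $\rho(y_i)=1+x_i+\cdots$. The forms $\hat u\Psi^{-1}$ and $\Psi\hat v$ are closed. Let $a$ and $a'$ be their integrals over the based lifts of $\iota_3$ and $\iota_5$. These are units of $S$, because their constant terms are the periods of $u$ and $v$.

The based lift of $g_w$ maps $S^5$ to the class of the $w$-translate of the lift of $\iota_5$. Since $\hat u\wedge\hat v=\hat u\Psi^{-1}\wedge\Psi\hat v$, we get
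\[
\int_{S^3\times S^5}g_w^*(\hat u\wedge\hat v)=a\,\rho(w)\,a'.
\]
If $\m_k$ vanished for all large $k$, then by \eqref{prod} these five series would be polynomials. This contradicts Lemma \ref{denom}.
\end{proof}

By Theorem \ref{main}, a single birth of critical points of indices $1$ and $2$ removes this obstruction, at all energies at once.

\begin{thebibliography}{99}

\bibitem{AH} J. F. Adams and P. J. Hilton, On the chain algebra of a loop space, Comment. Math. Helv. 30 (1956), 305--330.

\bibitem{CW} F. Charest and C. Woodward, Floer theory and flips, arXiv:1508.01573.

\bibitem{Ch} K.-T. Chen, Iterated path integrals, Bull. Amer. Math. Soc. 83 (1977), 831--879.

\bibitem{CHL} C.-H. Cho, H. Hong and S.-C. Lau, Noncommutative homological mirror functor, Mem. Amer. Math. Soc. 271 (2021).

\bibitem{Fu06} K. Fukaya, Application of Floer homology of Lagrangian submanifolds to symplectic topology, Morse theoretic methods in nonlinear analysis and in symplectic topology, Springer, 2006, 231--276.

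\bibitem{Fu} K. Fukaya, Cyclic symmetry and adic convergence in Lagrangian Floer theory, Kyoto J. Math. 50 (2010), 521--590, arXiv:0907.4219.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Lagrangian intersection Floer theory: anomaly and obstruction, AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem{can} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Canonical models of filtered $A_\infty$-algebras and Morse complexes, arXiv:0812.1963.

\bibitem{K} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Kuranishi structures and virtual fundamental chains, Springer, 2020. For Chapters 21 and 22 see also arXiv:1704.01848.

\bibitem{II} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Construction of Kuranishi structures on the moduli spaces of pseudo-holomorphic disks: II, arXiv:1808.06106.

\bibitem{GS} Y. Groman and J. P. Solomon, A reverse isoperimetric inequality for $J$-holomorphic curves, Geom. Funct. Anal. 24 (2014), 1448--1515, arXiv:1210.4001.

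\bibitem{Ig} K. Igusa, Higher complex torsion and the framing principle, arXiv:math/0303047.

\bibitem{Ir} K. Irie, Chain level loop bracket and pseudo-holomorphic disks, J. Topol. 13 (2020), 870--938.

\bibitem{Li} S. Li, The topology of Lagrangian submanifolds via open-closed string topology, arXiv:2604.08481.

\bibitem{Mi} J. Milnor, Lectures on the $h$-cobordism theorem, Princeton Univ. Press, 1965.

\bibitem{Na} J. Nash, Real algebraic manifolds, Ann. of Math. 56 (1952), 405--421.

\bibitem{PS} S. Papadima and A. I. Suciu, Infinitesimal finiteness obstructions, arXiv:1711.07085.

\bibitem{Ra} M. Rabah, Fukaya algebra over $\Z$, arXiv:2411.14657.

\bibitem{Wa} C. T. C. Wall, Classification problems in differential topology IV: thickenings, Topology 5 (1966), 73--94.

\end{thebibliography}
\end{document}
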